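\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tN}{{}^t\!N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\large Nijenhuis torsion and invariant forms on Courant algebroids}

\bigskip

{\small Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

\begin{abstract}
We give a short proof of Kosmann-Schwarzbach's theorem on the Nijenhuis
torsion of a skew-symmetric endomorphism $\N$ of a Courant algebroid:
the torsion is a $3$-form when $\N^2$ is scalar, and the converse holds
on irreducible Courant algebroids. Both implications come from one
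substitution, $u\mapsto u+t\N u$, in the axioms. It shows that the
torsion is a $3$-form exactly when the symmetric form
$\la \N u,\N v\ra$ is invariant. Her formula for the torsion on the
double of a Lie bialgebroid then follows without further computation.
\end{abstract}

\medskip

\section*{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Kosmann-Schwarzbach's article \cite{KS} (theorems 3.6 and 3.7 there), and
of its application to Lie bialgebroids (theorem 4.5). The theorem
concerns the Nijenhuis torsion of a skew-symmetric endomorphism $\N$ of a
Courant algebroid $E$, which in general is not even a tensor. It asserts
that the torsion is a $3$-form if $\N^2=\lambda\,\Id_E$ for a real number
$\lambda$, that this condition is necessary if $E$ is irreducible, and
that the $3$-form is given by a double Poisson bracket.

Cari\~nena, Grabowski and Marmo \cite{CGM} found the constraints that the
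vanishing of the torsion imposes on $\N^2$. Grabowski \cite{G} introduced
irreducibility, and related the torsion to Roytenberg's Poisson bracket
\cite{R} by deforming the Dorfman bracket twice; see also \cite{AN}. The
proof in \cite{KS} computes three separate defects of the torsion, one for
$C^\infty(M)$-linearity and two for skew-symmetry. More recently, Aldi, Da
Silva and Grandini \cite{AG} \cite{ADG1} \cite{ADG2} have studied
tensoriality on $TM\oplus T^*M$ by letting polynomials in three variables
act on the trilinear form $\la[u,v],w\ra$. Their point of view is the
closest to ours.

Our argument is to write the axioms of a Courant algebroid for the
sections $u+t\N u$ and $v+t\N v$, and to read off the coefficient of
$t^2$. This yields the same axioms for the symmetric form
$\la\N\cdot,\N\cdot\ra$, with the torsion as the only additional term.
The theorem and its converse are thus obtained together, and
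$C^\infty(M)$-linearity needs no separate verification. The maps
$\Id+t\N$ are classical in the theory of trivial deformations of brackets
(see, e.g., \cite{D}). What we add is their use in the axioms relating
the bracket to the bilinear form.

Section \ref{s1} contains the definitions, and restates irreducibility as
the uniqueness of the invariant form. In Section \ref{s2} we prove the
main theorem (Theorem \ref{main}), then the Poisson bracket formula that
completes it (Theorem \ref{poisson}). Section \ref{s3} treats the double
of a Lie bialgebroid (Theorem \ref{double}). The proofs of Theorems
\ref{main} and \ref{double} use neither graded manifolds nor the Jacobi
identity, and no result of \cite{KS} is assumed anywhere.

\section{Invariant forms on Courant algebroids}\label{s1}

\subsection{The axioms}

Consider a real vector bundle $E\to M$, a vector bundle map
$\rho:E\to TM$, and an $\mathbb R$-bilinear bracket $[~,~]$ on
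$\Gamma E$. The letters $u,v,w$ denote arbitrary sections of $E$.

\begin{definition}
A fiberwise symmetric bilinear form $b$ on $E$, possibly degenerate, is
\emph{invariant} if
\begin{equation}\label{inv}
b([u,v],v)=b([v,v],u)=\tfrac12\,\rho(u)\cdot b(v,v).
\end{equation}
\end{definition}

By polarization, \eqref{inv} is equivalent to
\begin{equation}\label{pol}
b([u,v],w)+b([u,w],v)=b([v,w]+[w,v],u)=\rho(u)\cdot b(v,w).
\end{equation}
A \emph{Courant algebroid} consists of such data $(E,\rho,[~,~])$ and a
non-degenerate invariant form $\la~,~\ra$, the bracket being subject to
the Jacobi identity $[u,[v,w]]=[[u,v],w]+[v,[u,w]]$. This is the usual
definition in terms of the Dorfman bracket, as stated in definition 2 of
\cite{G}.

\subsection{Irreducibility}

As in \cite{KS}, a Courant algebroid is called \emph{irreducible} if the
real multiples of $\Id_E$ are the only symmetric vector bundle
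endomorphisms $\phi$ such that
\begin{equation}\tag{$P$}\label{P}
\phi[u,v]=[u,\phi v]=[\phi u,v].
\end{equation}

\begin{lemma}\label{lem}
A symmetric endomorphism $\phi$ satisfies \eqref{P} if and only if the
form $b=\la\phi\,\cdot,\cdot\ra$ is invariant.
\end{lemma}

\begin{proof}
Relations \eqref{pol} for $\la~,~\ra$, with $\phi v$ in place of $v$, read
\[
\la[u,\phi v],w\ra+b([u,w],v)=\la[\phi v,w]+[w,\phi v],u\ra
=\rho(u)\cdot b(v,w).
\]
Hence $b$ satisfies \eqref{pol} if and only if $\phi[u,v]=[u,\phi v]$ and
$\phi[v,w]+\phi[w,v]=[\phi v,w]+[w,\phi v]$. Given the first condition,
the second is $\phi[v,w]=[\phi v,w]$.
\end{proof}

Thus $E$ is irreducible when its invariant form is unique up to a
constant factor, and only then.

\subsection{The Poisson algebra}\label{dict}

The following standard facts \cite{R} are needed only in Section
\ref{s23}. The functions on the minimal symplectic realization of
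$(E,\la~,~\ra)$ form a graded Poisson algebra $\A$, with a bracket of
degree $-2$. Its components $\A^0=C^\infty(M)$ and $\A^1=\Gamma E$
generate the subalgebra $\Gamma(\wedge^\bullet E)$, and
$\{u,v\}=\la u,v\ra$. For $\Psi\in\A^3$, we write
\[
\Psi(u,v,w)=\{\{\{u,\Psi\},v\},w\}.
\]

\noindent(a) The Courant structure is encoded by an element
$\Theta\in\A^3$ with $\{\Theta,\Theta\}=0$ and
$\Theta(u,v,w)=\la[u,v],w\ra$.

\noindent(b) A skew-symmetric endomorphism $\N$ corresponds to the element
$\widetilde\N\in\Gamma(\wedge^2E)$ such that $\N u=\{u,\widetilde\N\}$. A
$3$-form $\alpha$ on $E$ corresponds to the element
$\widetilde\alpha\in\Gamma(\wedge^3E)$ such that
$\widetilde\alpha(u,v,w)=\alpha(u,v,w)$.

\noindent(c) An element $\Psi\in\A^3$ vanishes if all the functions
$\Psi(u,v,w)$ do. Indeed, replacing $v$ by $fv$ gives
$\{\{u,\Psi\},f\}=0$ for all $f\in C^\infty(M)$. So $\Psi$ does not involve
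the momenta conjugate to the coordinates on $M$. It is therefore a
$3$-form, all of whose values are zero.

\section{The torsion of a skew-symmetric endomorphism}\label{s2}

Throughout this section, $\N$ is a vector bundle endomorphism of a
Courant algebroid $E$ such that $\la\N u,v\ra=-\la u,\N v\ra$.

\subsection{The substitution}

The \emph{torsion} of $\N$ is
\begin{equation}\label{tors}
(T\N)(u,v)=[\N u,\N v]-\N[\N u,v]-\N[u,\N v]+\N^2[u,v].
\end{equation}
We set
\[
\tau(u,v,w)=\la(T\N)(u,v),w\ra,\qquad
b_\N(u,v)=\la\N u,\N v\ra=-\la\N^2u,v\ra .
\]
We say that the torsion \emph{is a $3$-form} if $\tau$ is skew-symmetric
and $C^\infty(M)$-linear in all three arguments.

\begin{proposition}\label{key}
The torsion of $\N$ is a $3$-form if and only if $b_\N$ is invariant.
\end{proposition}

\begin{proof}
For $t\in\mathbb R$, write $u_t=u+t\N u$. Since $\N$ is skew-symmetric,
\[
\tau(u,v,w)+b_\N([u,v],w)
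=\la[\N u,\N v],w\ra+\la[\N u,v],\N w\ra+\la[u,\N v],\N w\ra,
\]
which is the coefficient of $t^2$ in $\la[u_t,v_t],w_t\ra$. Because
$\la v,\N v\ra=0$, axiom \eqref{inv} for the sections $u_t$ and $v_t$ reads
\[
\la[u_t,v_t],v_t\ra=\la[v_t,v_t],u_t\ra
=\tfrac12\,\rho(u+t\N u)\cdot\big(\la v,v\ra+t^2\,b_\N(v,v)\big).
\]
Taking the coefficients of $t^2$, we obtain
\begin{equation}\label{t2}
\tau(u,v,v)+b_\N([u,v],v)=\tau(v,v,u)+b_\N([v,v],u)
=\tfrac12\,\rho(u)\cdot b_\N(v,v).
\end{equation}
So $b_\N$ satisfies \eqref{inv} if and only if
$\tau(u,v,v)=\tau(v,v,u)=0$, that is, if and only if $\tau$ is totally
skew-symmetric. Finally, $\tau$ is $C^\infty(M)$-linear in its last
argument by definition, hence in all three when it is totally
skew-symmetric.
\end{proof}

\subsection{Skew-symmetry of the torsion}

\begin{theorem}\label{main}
The torsion of $\N$ is a $3$-form if and only if $\N^2$ satisfies
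\eqref{P}. In particular:

\noindent(i) If $\N^2=\lambda\,\Id_E$ with $\lambda\in\mathbb R$, then
$T\N$ is $C^\infty(M)$-bilinear and skew-symmetric, and $\tau$ is a
$3$-form.

\noindent(ii) If $E$ is irreducible and $\tau$ is totally skew-symmetric,
for instance if $T\N=0$, then $\N^2=\lambda\,\Id_E$ for some
$\lambda\in\mathbb R$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{key} with Lemma \ref{lem} for $\phi=-\N^2$.
\end{proof}

Part (i) is theorem 3.6 (i) of \cite{KS}. Theorem 3.7 of \cite{KS}, which
goes back to \cite{CGM} and \cite{G}, is the case $T\N=0$. To recover its
wording, define $\partial$ by $\la\partial f,u\ra=\rho(u)\cdot f$. Then
$\partial\la u,v\ra=[u,v]+[v,u]$ by \eqref{pol}, so that \eqref{P} for
$\N^2$ gives
\[
\N^2[u,v]=[u,\N^2v],\qquad \N^2\partial\la u,v\ra=\partial\la u,\N^2v\ra .
\]
In the irreducible case, rescaling $\N$ makes $\lambda$ equal to $-1$, $1$
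or $0$. A torsion-free $\N$ is then a multiple of a generalized complex,
paracomplex or subtangent structure.

\begin{remark}
In (ii), as in \cite{KS}, skew-symmetry must refer to all three
arguments. Take $E=\mathfrak{so}(3)$ over a point, with an invariant
Euclidean form. It is irreducible, since the eigenspaces of a symmetric
$\phi$ satisfying \eqref{P} are ideals. Every torsion $(T\N)(u,v)$ is
skew-symmetric in $u$ and $v$, yet $\N^2$ has rank $2$ whenever $\N\neq0$.
\end{remark}

\begin{remark}
In the notation of \cite{ADG2}, where $x,y,z$ denote the action of $\N$ on
the three arguments of $\la[u,v],w\ra$, the torsion is $(x+z)(y+z)$. It is
shown there that symmetric, universally tensorial polynomials produce
$3$-forms. The polynomial $(x+z)(y+z)$ has neither property. Our proof
splits it into $z^2$, which produces $b_\N$, and $xy+yz+zx$, which is a
coefficient of $(1+tx)(1+ty)(1+tz)$ and so is governed directly by the
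axioms.
\end{remark}

\subsection{The torsion as a Poisson bracket}\label{s23}

\begin{theorem}\label{poisson}
If $\N^2=\lambda\,\Id_E$ with $\lambda\in\mathbb R$, the torsion defines an
element $\widetilde\tau\in\A^3$ such that
$(T\N)(u,v)=\{\{u,\widetilde\tau\},v\}$, and
\begin{equation}\label{formula}
\widetilde\tau=-\tfrac12\big(\{\{\widetilde\N,\Theta\},\widetilde\N\}
+\lambda\Theta\big).
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{main} (i), from (b) in
Section \ref{dict}, and from the non-degeneracy of $\la~,~\ra$. The
operator $\delta=\{\cdot,\widetilde\N\}$ is a derivation of degree $0$ of
the Poisson bracket, equal to $0$ on $\A^0$ and to $\N$ on $\A^1$.
Applying it to the function $\Psi(u,v,w)$, for $\Psi\in\A^3$, gives
\[
(\delta\Psi)(u,v,w)=-\Psi(\N u,v,w)-\Psi(u,\N v,w)-\Psi(u,v,\N w).
\]
Thus $(\delta^2\Theta)(u,v,w)$ is a sum of nine terms. The three in which
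$\N$ acts twice on one argument each equal $\lambda\Theta(u,v,w)$. By the
first formula in the proof of Proposition \ref{key}, the other six add up
to $2(\tau-\lambda\Theta)(u,v,w)$. By (c),
$\delta^2\Theta=2\widetilde\tau+\lambda\Theta$. This is \eqref{formula},
since $\delta^2\Theta=-\{\{\widetilde\N,\Theta\},\widetilde\N\}$.
\end{proof}

These are the remaining parts, (ii) and (iii), of theorem 3.6 of
\cite{KS}. Formula \eqref{formula} and the idea of applying $\delta$ twice
are Grabowski's \cite{G}.

\begin{remark}
Applying $\delta^2$ to $\{\Theta,\Theta\}=0$ gives
$\{\delta\Theta,\delta\Theta\}=-\{\Theta,\delta^2\Theta\}$ for every
skew-symmetric $\N$. Hence $\{\widetilde\N,\Theta\}$ is a Courant
structure exactly when $\{\{\widetilde\N,\Theta\},\widetilde\N\}$
Poisson-commutes with $\Theta$. This is the deformation criterion of
\cite{KS} (theorem 3.9). Its proof in \cite{G} and \cite{KS} is
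essentially this same line, and we claim no simplification of it.
\end{remark}

\section{The torsion on the double of a Lie bialgebroid}\label{s3}

Let $E=A\oplus A^*$ be the double \cite{LWX} of a Lie bialgebroid
$((A,\mu),(A^*,\gamma))$, with $\la X+\xi,Y+\eta\ra=\xi(Y)+\eta(X)$. All we
need to know is that $E$ is a Courant algebroid whose bracket restricts to
the given Lie brackets on $\Gamma A$ and on $\Gamma A^*$.

A vector bundle endomorphism $N$ of $A$ defines the skew-symmetric
endomorphism $\N(X+\xi)=NX-\tN\xi$ of $E$. We denote by $T_\mu N$ and
$T_\gamma\tN$ the torsions \eqref{tors} of $N$ and $\tN$ with respect to
the two Lie brackets.

\begin{theorem}\label{double}
The identity
\begin{equation}\label{sum}
\begin{split}
&\tau(X+\xi,Y+\eta,Z+\zeta)\\
&\quad=\la(T_\mu N)(X,Y),\zeta\ra+\la(T_\mu N)(Y,Z),\xi\ra
 +\la(T_\mu N)(Z,X),\eta\ra\\
&\qquad+\la(T_\gamma\tN)(\xi,\eta),Z\ra+\la(T_\gamma\tN)(\eta,\zeta),X\ra
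 +\la(T_\gamma\tN)(\zeta,\xi),Y\ra
\end{split}
\end{equation}
holds for all $X,Y,Z\in\Gamma A$ and $\xi,\eta,\zeta\in\Gamma A^*$ if and
only if $\N^2$ satisfies \eqref{P}. In particular, it holds if
$N^2=\lambda\,\Id_A$ with $\lambda\in\mathbb R$.
\end{theorem}

\begin{proof}
The right-hand side is totally skew-symmetric, so \eqref{P} is necessary by
Theorem \ref{main}. Conversely, if \eqref{P} holds, both sides are
$3$-forms, and it suffices to compare them on three sections each lying in
$A$ or in $A^*$. Two of the three lie in the same summand, and we may put
them first. Identity \eqref{sum} then says that
\[
(T\N)(X,Y)=(T_\mu N)(X,Y),\qquad
(T\N)(\xi,\eta)=(T_\gamma\tN)(\xi,\eta).
\]
Both hold by definition, since $\N$ restricts to $N$ and to $-\tN$, and
\eqref{tors} does not depend on the sign of the endomorphism.
\end{proof}

For $N^2=\lambda\,\Id_A$, identity \eqref{sum} is the formula
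$\widetilde{T_{\mu+\gamma}\N}=\widetilde{T_\mu N}+\widetilde{T_\gamma\tN}$
of theorem 4.5 (ii) of \cite{KS}. Part (i) of that theorem is the equality
$\{\{\widetilde\N,\mu+\gamma\},\widetilde\N\}=\{\{N,\mu+\gamma\},N\}$ in
$\A^3$. It holds because $\widetilde\N$ is $N$ itself, regarded as a
section of $A^*\otimes A\subset\wedge^2E$.

\begin{remark}
Two proofs of \eqref{sum} are given in \cite{KS}. One expresses each of the
three torsions by means of the big bracket. The other computes the four
mixed components of $T\N$ from the formulas for $[X,\eta]$ and $[\xi,Y]$.
The argument above shows that the restrictions of $T\N$ to $A$ and to
$A^*$, recorded in remark 4.7 of \cite{KS}, already suffice. A related
observation appears in \cite{CDN}: the torsion of a generalized almost
complex structure vanishes as soon as these two restrictions do.
\end{remark}

\end{document}
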